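\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SAi}{\operatorname{SAi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Sampling of the Tracy--Widom Laws and of the Airy$_\beta$ and Sine$_\beta$ Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\beta>0$ we give exact samplers for the edge and bulk limits of the $\beta$-ensembles. The $k$ largest points of the Airy$_\beta$ process are generated in expected time polynomial in $k$. The case $k=1$ is the Tracy--Widom law. The Sine$_\beta$ process on $[-L,L]$ is generated in expected time polynomial in $L$. The algorithms use only uniform random variables and elementary operations.
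\end{abstract}

\section{Introduction}

Fix $\beta>0$ and consider $n$ real particles with joint density proportional to
\begin{equation}\label{eq:gbe}
\prod_{i<j}|x_i-x_j|^\beta\prod_i e^{-\beta n x_i^2}.
\end{equation}
As $n\to\infty$, the rescaled largest particles converge to the Airy$_\beta$ process. Its points are $-\Lambda_1>-\Lambda_2>\cdots$, where the $\Lambda_i$ are the Dirichlet eigenvalues of
\begin{equation}\label{eq:sao}
-\frac{d^2}{dx^2}+x+\sigma B'(x)\quad\text{on }[0,\infty),\qquad \sigma=2/\sqrt\beta,
\end{equation}
and $B$ is a standard Brownian motion \cite{ES,RRV}. The law of $-\Lambda_1$ is the Tracy--Widom law $\mathrm{TW}_\beta$. In the bulk, the limit is the Sine$_\beta$ process \cite{KS,VV09}.

We show that these limits can be sampled with no error. We work in the usual model of random variate generation \cite{Dev}. Real arithmetic, comparisons, integer parts, $\exp$, $\log$, $\cos$ and uniform draws each cost one unit, and the output is a finite list of real numbers.

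\begin{theorem}\label{th:main}
For every $\beta>0$ there are a constant $C$ and two algorithms with the following properties.
\begin{enumerate}
\item[(a)] Given $k\ge1$, the first returns a vector with exactly the law of $(\Lambda_1,\dots,\Lambda_k)$, in expected time at most $Ck^C$.
\item[(b)] Given $L\ge1$, the second returns a set with exactly the law of $\mathrm{Sine}_\beta\cap[-L,L]$, in expected time at most $CL^C$.
\end{enumerate}
\end{theorem}

Earlier simulation methods are either approximate or tied to special values of $\beta$. The tridiagonal model of Dumitriu and Edelman \cite{DE} produces \eqref{eq:gbe} for any $\beta$, but leaves a bias at each finite $n$. Bornemann \cite{Bor} evaluates the limiting distribution functions numerically for $\beta=1,2,4$, and Trogdon and Zhang \cite{TZ} evaluate $\mathrm{TW}_\beta$ for general $\beta$. For $\beta=2$ the limits are determinantal, and the sampler of Hough et al.\ \cite{HKPV} applies given the spectral decomposition of a kernel of infinite rank. Edelman, Jeong and Schaub \cite{EJS} recently gave an exact sampler for discrete Pfaffian processes, which covers $\beta=1,4$ after the kernel is discretized. To our knowledge, no exact sampler was known for general $\beta$, even for the single variable $\mathrm{TW}_\beta$.

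Each point depends on a Brownian path over an infinite horizon. We control the whole path with record-breakers \cite{BCD,BDL}, which give approximations with sure error bounds, as in $\eps$-strong simulation \cite{BPR}. Approximations can be turned into exact samples by refining them until an acceptance test is decided, but this typically takes infinite expected time \cite{BM}. Instead, we construct bounded unbiased estimators of the Stieltjes transform of the points and decide all tests with Bernoulli factories \cite{NP,Hub}. Such factories also appear in the recent exact sampler for multivariate diffusions of Blanchet, Jin and Liu \cite{BJL}.

A second difficulty is that two points may be very close, and then they are expensive to separate. For this reason we never locate the points defined by the Brownian path. We count those in a window, and replace them by a fresh sample from their conditional law given the points outside.

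Section \ref{sec:alg} develops the algorithm under a general assumption, and Section \ref{sec:time} bounds its running time. Sections \ref{sec:airy} and \ref{sec:sine} verify the assumption at the edge and in the bulk. The exponents are large, and we make no claim of practical efficiency.

\section{Sampling strategy and the main algorithm}\label{sec:alg}

The letters $C,c$ denote positive constants that depend only on $\beta$ and on the constants in the hypotheses. They may change from line to line. When a parameter is set to $N^{\pm C}$, the exponent is a sufficiently large constant fixed in advance.

The algorithm runs in a random \emph{environment} $\omega$. This is a countable family of random variables, which are generated when first needed and then stored. At the outset we know a number $K=K(\omega)\ge2$.

Let $X$ be a complex number that depends on $\omega$ and on known parameters, and let $N\ge2$ be known. We call $X$ \emph{$N$-accessible} if both of the following hold.
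\begin{enumerate}
\item[1.] For each $\eps\in(0,1)$ we can compute $X$ within $\eps$ in time $(N/\eps)^C$.
\item[2.] With fresh randomness we can generate $\hat X$ with $|\hat X|\le N^C$ and $E[\hat X\mid\omega]=X$, in conditional expected time $N^C$.
\end{enumerate}
The constant $C$ is always uniform over the family of numbers in question. Vectors and matrices are treated entrywise. We call a function \emph{regular} if it is H\"older continuous with a fixed exponent and with constant $N^C$.

Let $\zeta$ be an entire function determined by $\omega$, real on $\mathbb R$, whose zeros are real and simple. Write $Z$ for its zero set. For bounded $D\subset\mathbb R$ put
\[
\zeta_D(z)=\zeta(z)\Big/\prod_{\lambda\in Z\cap D}(z-\lambda).
\]
We identify functions that differ by a nonzero constant factor.

\begin{assumption}\label{A1}
\begin{enumerate}
\item[(G)] For an unbounded set of $R>0$, the following holds with $D=(-R,R)$. The function $\log|\zeta_D|$ is concave on $D$. Given $\zeta_D$ and $m=|Z\cap D|$, the zeros in $D$ have density proportional to
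\begin{equation}\label{eq:gibbs}
\prod_{i<j\le m}|x_i-x_j|^\beta\prod_{i\le m}|\zeta_D(x_i)|^\beta .
\end{equation}
\item[(A)] For $\im z>0$, the number $s(z)=\zeta'(z)/\zeta(z)$ is $(K+|z|+1/\im z)$-accessible.
\end{enumerate}
\end{assumption}

By further conditioning, \eqref{eq:gibbs} holds for every bounded finite union of intervals $D$, and $\log|\zeta_D|$ is concave on each of them. A fixed real number is almost surely not a zero. By conjugation, (A) extends to $\im z<0$.

We first collect rules for computing with accessible numbers. They combine random truncation of series \cite{RG} with Bernoulli factories.

\begin{lemma}\label{lm:rules}
In this lemma, accessible means $N$-accessible.
\begin{enumerate}
\item[(a)] Sums of $N^C$ accessible numbers and products of boundedly many are accessible. So is the average of a regular function with accessible values over an interval of length at most $N^C$. So is $\sum_{n\ge0}e^{-cn}X_n$, if $X_n$ is $(N+n)$-accessible.
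\item[(b)] An accessible $X$ has an unbiased estimator that is surely within $\eps$ of $X$ and takes expected time $(N/\eps)^C$.
\item[(c)] Let $X\ge N^{-C}$ be accessible. A coin with success probability $e^{-X}$ can be tossed in expected time $N^C$. If also $X\le1-N^{-C}$, so can a coin with success probability $X$.
\item[(d)] Let $X$ be an accessible vector of dimension at most $N^C$. Let $F$ be holomorphic on the polydisc of radius $\rho=N^{-C}$ about $X$. If $U=\operatorname{Re}F$ is bounded there by $N^C$ and can be evaluated in time $N^C$, then $U(X)$ is accessible.
\item[(e)] Let $A(t)$ be a regular $2\times2$ matrix function with accessible values, and let $\eps\in(0,1]$ be known. For $\delta\le N^{-C}$, the solution of $Y'=\eps AY$, $Y(0)=I$, satisfies $Y(\delta)=I+\eps S$ with $S$ accessible and $\|S\|\le1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For estimators, use independent copies, a uniform point of the interval, or an index $n$ drawn with probability proportional to $e^{-cn/2}$. For approximations, use Riemann sums and truncation.

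(b) We may assume that $X$ is real. For fixed $\gamma>1$ and $\eta>0$, Huber's factory \cite{Hub} turns $p$-coins into a $\gamma p$-coin whenever $\gamma p\le1-\eta$, with uniformly bounded expected cost. For $p\in[3/8,5/8]$, two applications give first $p'=\frac43(1-p)$ and then $\frac32(1-p')=2p-\frac12$. Thus we can double the mean of a random sign when this mean lies in $[-1/4,1/4]$.

Compute $X_0$ within $\eps/8$ of $X$, and let $M=N^C$ bound $|\hat X-X_0|$. Random rounding gives a sign with mean $(X-X_0)/M$. Double the mean $j$ times, where $\eps/4<2^{-j}M\le\eps/2$. Return $X_0$ plus $2^{-j}M$ times the resulting sign. By Wald's identity the expected time is at most $C^jN^C$.

(c) For the second claim, take an estimator in $[0,1]$ from (b) and toss a coin with that probability. For the first, let $M=N^C\ge X$. Toss a Poisson$(2M)$ number of $X/(2M)$-coins, and succeed if they all fail.

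(d) Cauchy's estimates make $U$ Lipschitz on the half-size polydisc, which gives approximations. Put $\eps=\rho/(8e)$ and compute $X_0$ within $\eps$ in the maximum norm. Let $v_i=\hat X_i-X_0$, where the $\hat X_i$ are independent estimators from (b). Let $\vartheta_i$ be independent and uniform on the unit circle. With $R=2e/j$, the variable
\[
\frac{2}{j!\,R^j}\,U\Big(X_0+R\sum_{i\le j}\vartheta_iv_i\Big)\prod_{i\le j}\bar\vartheta_i
\]
has mean $D^jF(X_0)[X-X_0,\dots,X-X_0]/j!$. Indeed, averaging over the $\vartheta_i$ extracts the coefficient of $\vartheta_1\cdots\vartheta_j$ in $F$ and annihilates $\bar F$. The argument of $U$ is within $\rho/2$ of $X_0$, and the variable is bounded by $2^{1-j}N^C$. Draw $j\ge1$ with probability $2^{-j}$, multiply the real part by $2^j$, and add $U(X_0)$. By Taylor's formula the result has mean $U(X)$.

(e) We have $S=\sum_{j\ge1}\eps^{j-1}\delta^jE[A(t_j)\cdots A(t_1)]/j!$, where $t_1<\dots<t_j$ are ordered uniform points of $[0,\delta]$. Choose $\delta$ so that $\delta\|\hat A\|\le1/8$. Draw $j$ with probability $2^{-j}$ and estimate the factors independently. Euler's scheme for $S'=A(I+\eps S)$ gives approximations.
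\end{proof}

Let $C_0$ be the exponent in (A), and put $r=\lceil2C_0\rceil$. Fix an even piecewise polynomial $\phi\in C^{r+2}$ with values in $[0,1]$, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $(-1,1)$.

\begin{lemma}\label{lm:stat}
Let $N\ge K$.
\begin{enumerate}
\item[(a)] Let $g\in C^{r+2}$ be supported in $[-N,N]$. Suppose its derivatives of order $0,\dots,r+2$ are bounded by $N^C$ and can be evaluated in time $N^C$. Then $\sum_{\lambda\in Z}g(\lambda)$ is $N$-accessible.
\item[(b)] Let $-N\le a<b\le N$, and suppose no zero is within distance $1/N$ of $a$ or $b$. Then
\[
V(x)=\log|\zeta_{(a,b)}(x)/\zeta_{(a,b)}(a)|
\]
is $N$-accessible for $x\in[a,b]$, and $|V'|\le N^C$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the Helffer--Sj\"ostrand extension \cite{HS}
\[
\tilde g(x+iy)=\phi(y)\sum_{j=0}^rg^{(j)}(x)\frac{(iy)^j}{j!},\qquad |\bar\partial\tilde g|\le N^C|y|^r .
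\]
The Cauchy--Pompeiu formula gives
\[
\sum_{\lambda\in Z}g(\lambda)=-\frac1\pi\int\bar\partial\tilde g(z)\,s(z)\,d^2z .
\]
Draw $x$ uniformly on $[-N,N]$, and $y$ with density proportional to $|y|^{C_0}$ on $[-1,1]$. Both the size and the expected cost of $\hat s(x+iy)$ are at most $(4N/|y|)^{C_0}$. So the importance sampling estimator is bounded by $N^C|y|^{r-2C_0}\le N^C$, and it has expected cost $N^C$. For approximations, discard the strip $|y|<\eps N^{-C}$ and use a Riemann sum. Cauchy's estimates bound $s'$ on the remaining region.

(b) Take a piecewise polynomial cutoff $\chi$ equal to $1$ within distance $1/(2N)$ of $[a,b]$ and to $0$ beyond distance $1/N$. The same formula gives
\[
-\frac1\pi\int\bar\partial\tilde\chi(z)\frac{s(z)}{z-x}\,d^2z
=s(x)-\sum_{\lambda\in Z\cap(a,b)}\frac1{x-\lambda}=V'(x).
\]
Here $\bar\partial\tilde\chi(z)=0$ for $|z-x|<1/(2N)$. As in (a), $V'$ is accessible, and $|V'|,|V''|\le N^C$. Now integrate by Lemma \ref{lm:rules}(a).
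\end{proof}

The algorithm proceeds in stages $l=1,2,\dots$. It keeps a current configuration, which initially is $Z$. After stage $l$, the configuration consists of an explicit list of points in an interval $(a_l,b_l)\supset[-2l,2l]$, together with the original zeros outside that interval. The points in $[-2l,2l]$ are then \emph{frozen} and never change again.

The endpoints are chosen at random, so that they tend to avoid the zeros. Let
\[
f(t)=(1/|t|-1)_+^{r+3}.
\]
This function is convex and nonincreasing on $(0,\infty)$, and it vanishes for $|t|\ge1$. A \emph{test at $(c,h)$} is a coin toss with success probability
\begin{equation}\label{eq:test}
\exp\Big(-1-\sum_{\lambda\in Z}f\big((\lambda-c)/h\big)\Big).
\end{equation}

\noindent\textbf{Algorithm 1.} Stage $l$.
\begin{enumerate}
\item[i)] For $j=1,2,\dots$, test at $(2l+1/j,\,1/(4j^2))$ until the first success. Call the successful pair $(b_l,h)$. Obtain $(a_l,h')$ in the same way from the pairs $(-2l-1/j,\,1/(4j^2))$.
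\item[ii)] Put $D=(a_1,b_1)$ if $l=1$, and $D=(a_l,b_l)\setminus[-2l+2,2l-2]$ otherwise. Count the current points in each interval of $D$.
\item[iii)] Replace these points by new points $x_1<\dots<x_m$, with the same number in each interval, drawn from the density proportional to $e^{-\Phi}$, where
\begin{align}
\Phi(x)={}&-\beta\sum_{i<j}\log(x_j-x_i)-\beta\sum_i\sum_{y\text{ frozen}}\log|x_i-y|\notag\\
&+\sum_i\Big[f\Big(\frac{x_i-a_l}{h'}\Big)+f\Big(\frac{b_l-x_i}{h}\Big)-\beta V(x_i)\Big].\label{eq:Phi}
\end{align}
Here $V$ is the function of Lemma \ref{lm:stat} for $(a_l,b_l)$.
\end{enumerate}

\begin{theorem}\label{th:correct}
After every stage, the current configuration has the law of $Z$. So does the set $Z^*$ of all points that are eventually frozen.
\end{theorem}

\begin{proof}
Let $\zeta^{(0)}=\zeta$. Let $\zeta^{(l)}$ be $\zeta_{(a_l,b_l)}$ times the monic polynomial whose roots are the points listed after stage $l$. We show by induction that $\zeta^{(l)}$ has the law of $\zeta$, up to a constant factor.

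The intervals $(c-h,c+h)$ tested in stage $l$ are disjoint, and they do not meet $[-2l,2l]$. Earlier stages have not altered the points in them. Hence, given $\omega$ and the past, the probability of selecting a pair $(a_l,b_l)$ is a function of the current configuration.

The candidates are examined from the outside inwards. The failed tests therefore involve only points outside $[a_l,b_l]$. As a function of the points in $D$, the selection probability is thus proportional to
\[
\prod_i\exp\big(-f((x_i-a_l)/h')-f((b_l-x_i)/h)\big).
\]
Condition on $(a_l,b_l)$, on $\zeta^{(l-1)}_D$ and on the counts in step ii). By (G) and Bayes' rule, the old points in $D$ have conditional density proportional to $e^{-\Phi}$. Step iii) redraws them from this same law, which completes the induction.

Finally, $Z^*$ agrees on $[-2l,2l]$ with the configuration after stage $l$, for every $l$.
\end{proof}

\subsection{Steps i) and ii) in Algorithm 1}

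We split the singular function $f$ into smooth layers. Put $F_{-1}=0$ and
\[
F_n(t)=(1-\phi(2^nt))f(t)+\phi(2^nt)f(2^{-n}),\qquad n\ge0 .
\]
Then $F_{n-1}\le F_n$. We have $F_n(t)=f(t)$ for $|t|\ge2^{-n}$, and $F_n(t)\ge f(2^{-n})$ otherwise. The derivatives of $F_n$ up to order $r+2$ are bounded by $C2^{Cn}$. Write $t_\lambda=(\lambda-c)/h$.

\medskip
\noindent\textbf{Procedure A.} A test at $(c,h)$.
\begin{enumerate}
\item[i)] Set $n=0$.
\item[ii)] Toss a coin with success probability
$\exp\big(-2^{-n-1}-\sum_{\lambda\in Z}(F_n-F_{n-1})(t_\lambda)\big)$.
If it fails, report failure and stop.
\item[iii)] Compute $\sum_{\lambda\in Z}\phi(2^{n-1}t_\lambda)$ within $1/4$. If the result is at least $1/2$, increase $n$ by one and return to ii).
\item[iv)] With probability $\exp(-2^{-n-1})$, report success together with $\delta=2^{-n}h$. Otherwise report failure.
\end{enumerate}
Lemmas \ref{lm:rules}(c) and \ref{lm:stat}(a) implement steps ii) and iii).

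\begin{theorem}\label{th:A}
Procedure A succeeds with probability \eqref{eq:test}. On success, no zero lies within distance $\delta$ of $c$.
\end{theorem}

\begin{proof}
Since $c\notin Z$, there is a first $n$ at which the result in iii) is below $1/2$. This $n$ is determined by $\omega$. The true sum is then below $1$, so $|t_\lambda|>2^{-n}$ and $F_n(t_\lambda)=f(t_\lambda)$ for every $\lambda$. The success probabilities of the coins in rounds $0,\dots,n$ and in step iv) multiply to \eqref{eq:test}.
\end{proof}

For the counts, fix a piecewise polynomial step $\theta\in C^{r+2}$ that rises from $0$ to $1$ on $[-1,1]$. Let $\chi$ be the cutoff for $(a_l,b_l)$ from the proof of Lemma \ref{lm:stat}, built with the gaps certified by Procedure A. Compute and store, within $1/5$,
\[
\nu_l^+=\sum_{\lambda\in Z}\chi(\lambda)\theta(\lambda),\qquad
\nu_l^-=\sum_{\lambda\in Z}\chi(\lambda)(1-\theta(\lambda)).
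\]
The numbers of original zeros in $(a_1,b_1)$, $(b_{l-1},b_l)$ and $(a_l,a_{l-1})$ are $\nu_1^++\nu_1^-$, $\nu_l^+-\nu_{l-1}^+$ and $\nu_l^--\nu_{l-1}^-$. Rounding recovers them. All other current points in $D$ are already listed.

\subsection{Step iii) in Algorithm 1}

Assume $m\ge1$. Let $N$ be the maximum of $K$, $b_l-a_l$, $m$, the number of frozen points, and the reciprocals of the two certified gaps. Let $\mathcal B$ be the box in which each $x_i$ ranges over its interval of $D$.

Apart from the terms in $V$, each term of \eqref{eq:Phi} has the form $g_\alpha(d_\alpha(x))$. Here $d_\alpha$ is one of $x_j-x_i$, $|x_i-y|$, $x_i-a_l$, $b_l-x_i$, and is affine on $\mathcal B$. The function $g_\alpha$ is convex and nonincreasing on $(0,\infty)$. We put $\Phi=\infty$ if some $d_\alpha\le0$.

Let $\tau=N^{-C}$. Define $\Phi_\tau$ by replacing each $g_\alpha$ on $(-\infty,\tau)$ with its tangent line at $\tau$. Then $\Phi_\tau\le\Phi$, and $\Phi_\tau$ is $N^C$-Lipschitz on $\mathcal B$. It is also convex, because $V$ is concave.

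Cut each side of $\mathcal B$ into $n=N^C$ equal pieces, so that $\Phi_\tau$ varies by at most $1/2$ on each cell. Tabulate approximations of $V$ at the midpoints of the pieces. This gives an explicit function $\bar\Phi$ on cells, with $|\bar\Phi(\Gamma)-\Phi_\tau(x)|\le1$ for $x\in\Gamma$. Let $\pi(\Gamma)\propto e^{-\bar\Phi(\Gamma)}$.

As in \cite{AK}, we use the lazy nearest-neighbour Metropolis chain for $\pi$. Let $\mu$ be its law after $N^C$ steps from a fixed cell, and let $\gamma=n^{-3m}$. Lemma \ref{lm:mix} below shows that $\mu\le(1+\gamma)\pi$. We remove the remaining error by a rarely executed exhaustive computation, following G\"obel et al.\ \cite{GLMP}.

\medskip
\noindent\textbf{Procedure B.} Sampling from the density proportional to $e^{-\Phi}$.
\begin{enumerate}
\item[i)] With probability $1-\gamma$, draw a cell $\Gamma$ from $\mu$ by running the chain. Otherwise, compute $\pi$ and $\mu$ in full and draw $\Gamma$ from $(\pi-(1-\gamma)\mu)/\gamma$.
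\item[ii)] Draw $x$ uniformly in $\Gamma$.
\item[iii)] Toss coins with success probabilities $e^{-(\Phi(x)-\Phi_\tau(x))}$ and $e^{-(\Phi_\tau(x)-\bar\Phi(\Gamma)+2)}$. Output $x$ if both succeed. Otherwise return to i).
\end{enumerate}

\begin{theorem}
The output of Procedure B has density proportional to $e^{-\Phi}$.
\end{theorem}

\begin{proof}
Since $(1-\gamma)\mu\le\pi$, step i) is well defined and $\Gamma$ has law $\pi$. The first probability in iii) is explicit, because $V$ cancels. The exponent in the second is accessible and lies in $[1,3]$, so Lemma \ref{lm:rules}(c) applies. The proposal density times the two probabilities is proportional to $e^{-\Phi(x)}$.
\end{proof}

\section{Running time analysis}\label{sec:time}

\begin{theorem}\label{th:time}
Under Assumption \ref{A1}, the expected time of stage $l$, given $\omega$ and the earlier stages, is at most $(K+l)^C$.
\end{theorem}

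The proof has three parts.
\begin{enumerate}
\item Steps i) and ii) have polynomial expected cost, and the parameter $N$ of Procedure B has polynomially bounded moments (Lemma \ref{lm:barrier}).
\item One round of Procedure B has expected cost $N^C$ (Lemma \ref{lm:mix}).
\item The expected number of rounds is bounded (Lemma \ref{lm:accept}).
\end{enumerate}
All expectations in this section are conditional on $\omega$ and the earlier stages.

\begin{lemma}\label{lm:barrier}
Steps i) and ii) take expected time at most $(K+l)^C$. For each $p$ we have $E[N^p]\le(K+l)^{C_p}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:stat}(a), there are at most $N_0=(K+l)^C$ zeros in $[-2l-2,2l+2]$. A test whose interval contains no zero succeeds with probability $1/e$. So candidate $j$ is reached with probability at most $(1-1/e)^{(j-1-N_0)_+}$.

Within a test, round $n+1$ can be reached only if some $|t_\lambda|<2^{1-n}$. In that case $\sum_\lambda F_n(t_\lambda)\ge f(2^{1-n})$. The coins of rounds $0,\dots,n$ then all succeed with probability at most $\exp(-f(2^{1-n}))$, which decays doubly exponentially in $n$.

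Round $n$ of test $j$ has expected cost at most $((K+l)j2^n)^C$. A success in that round certifies the gap $2^{-n}/(4j^2)$. Counting costs $N^C$. Summing over $j$ and $n$ proves both claims.
\end{proof}

\begin{lemma}\label{lm:mix}
After $N^C$ steps of the chain we have $\mu\le(1+\gamma)\pi$. One round of Procedure B takes expected time $N^C$.
\end{lemma}

\begin{proof}
Rescale $\mathcal B$ to the unit cube. For a log-concave probability measure on a convex body of diameter $d$, a set of mass $p\le1/2$ has boundary measure at least $2p/d$ \cite{LS}. Apply this to the density proportional to $e^{-\Phi_\tau}$ and to a union of cells.

A face between cells $\Gamma,\Gamma'$ has boundary measure at most $Cn\min(\pi(\Gamma),\pi(\Gamma'))$. The stationary flow across it is $\min(\pi(\Gamma),\pi(\Gamma'))/(4m)$. Hence the conductance is at least $c/(nm^{3/2})$, and Cheeger's inequality gives a spectral gap of at least $N^{-C}$. Since $\gamma\min\pi\ge e^{-N^C}$, the first claim follows.

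The exhaustive computation costs at most $N^Cn^{2m}$ and is done with probability $n^{-3m}$. The other operations have expected cost $N^C$.
\end{proof}

\begin{lemma}\label{lm:accept}
Each round of Procedure B accepts with probability at least $e^{-3}/7$.
\end{lemma}

\begin{proof}
It suffices to show that $\int_{\mathcal B}e^{-\Phi_\tau}\le7\int_{\mathcal B}e^{-\Phi}$. Let $x^*$ place the points at equal spacing in each interval of $D$. These intervals have length at least $2$, so every $d_\alpha(x^*)\ge1/N$.

There is $M=N^C\ge m$, independent of $\tau\le1$, with two properties. The negative parts of the terms of $\Phi_\tau$ sum to at most $M$ on $\mathcal B$. Also, $\Phi\le M$ on the cube of side $1/(2N)$ centred at $x^*$. In particular $\int e^{-\Phi}\ge(2N)^{-m}e^{-M}$.

Put $t=1/(2M)$, and let $\mathcal B_0$ be the set where every $d_\alpha\ge-t/(2N)$. For $x\in\mathcal B_0$, the point $x'=(1-t)x+tx^*$ has every $d_\alpha(x')\ge t/(2N)$. If $\tau\le t/(2N)$, convexity gives
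\[
\Phi(x')=\Phi_\tau(x')\le\Phi_\tau(x)+1 .
\]
The map $x\mapsto x'$ has Jacobian $(1-t)^m\ge1/2$. Thus $\int_{\mathcal B_0}e^{-\Phi_\tau}\le2e\int e^{-\Phi}$.

Outside $\mathcal B_0$, some $x_j-x_i<-t/(2N)$, and so $\Phi_\tau\ge\beta t/(2N\tau)-M$. The volume of $\mathcal B$ is at most $N^m$. For $\tau=N^{-C}$, this region therefore contributes at most $\int e^{-\Phi}$. Finally, $2e+1<7$.
\end{proof}

The three lemmas prove Theorem \ref{th:time}.

\section{The Airy$_\beta$ process}\label{sec:airy}

We use the following results of Lambert and Paquette \cite[Section 1.1]{LP}. The equation
\begin{equation}\label{eq:sae}
\psi''=(x-z+\sigma B')\psi
\end{equation}
has a square integrable solution $x\mapsto\SAi_{-z}(x)$ on $[0,\infty)$. It is unique up to a constant factor and entire in $z$. Put $\zeta(z)=\SAi_{-z}(0)$.
\begin{enumerate}
\item[(L1)] The zeros of $\zeta$ are the eigenvalues $\Lambda_i$ of \eqref{eq:sao}.
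\item[(L2)] Almost surely, as $x\to\infty$, $\SAi_{-z}(x)$ is asymptotic to $\exp(-\frac23(x-z)^{3/2})$ times a positive function of $x$ that does not depend on $z$.
\item[(L3)] Let $(x_i)$ have law \eqref{eq:gbe}, and put $u=1-z/(2n^{2/3})$. There are nonzero random constants $c_n$ such that $c_ne^{-nu^2}\prod_i(u-x_i)$ converges in law to $\zeta(z)$, locally uniformly on $\mathbb R$ together with all derivatives.
\end{enumerate}
The normalization in \cite{LP} has an additional factor $|u|^{1/6}$. It tends to $1$ in this topology, so we have omitted it from (L3).

\subsection{Sampling of the noise}

The next lemma is a form of the record-breaker technique \cite{BCD,BDL}. All violations of a slowly growing boundary are sampled first.

\begin{lemma}\label{lm:gauss}
In bounded expected time we can generate $K\ge2$, with all moments finite, jointly with i.i.d.\ standard Gaussians $\xi_i$ such that $|\xi_i|\le\log(K+i)$ for all $i\ge1$. Each $\xi_i$ is available on demand in time $C\log(i+1)$.
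\end{lemma}

\begin{proof}
Write $\xi_i=\sqrt{2E_i}\cos(2\pi U_i)$, with $E_i$ exponential and $U_i$ uniform. Call $i$ a record-breaker if $2E_i>\log^2(i+1)$. This has probability $p_i=\exp(-\frac12\log^2(i+1))$.

The record-breakers have the law of the occupied sites of a Poisson process on $\mathbb N$ with intensities $-\log(1-p_i)\le C/(i(i+1))$. We obtain them by thinning a Poisson$(C)$ number of independent indices $\lfloor1/U\rfloor$. Given this set, the $E_i$ are independent conditioned exponentials. They are sampled by inversion and stored in a binary trie.

Generate the record-breakers at once, and let $K=2+\sum e^{|\xi_i|}$, the sum being over the record-breakers. By Minkowski's and H\"older's inequalities, $\|K\|_p\le2+C_p\sum_ip_i^{1/(2p)}<\infty$.
\end{proof}

Split $[0,\infty)$ into the blocks $[0,1],[1,2],[2,4],\dots$. On each block take the Haar basis, including the constant function. Expand $B'$ in this basis, with the odd-indexed $\xi_i$ as coefficients. Enumerate the basis so that a function whose support has length $2^{-n}$, $n\in\mathbb Z$, and meets $[0,y]$ has index at most $(2+y+2^{|n|})^C$.

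\begin{lemma}\label{lm:bm}
Let $0\le x\le y$ and $t=y-x$. Then $B(y)-B(x)$ is $(K+y)$-accessible. It has an unbiased estimator, of expected cost $C\log^C(2+y)$, which is bounded by
\begin{equation}\label{eq:mod}
C\log(K+y)\,(t^{0.45}+t^{0.55}).
\end{equation}
In particular, \eqref{eq:mod} bounds the increment itself. At integers, $B$ can be computed exactly.
\end{lemma}

\begin{proof}
For each $n$, at most four basis functions contribute to the increment. Each contributes at most $C(\log(K+y)+|n|)$ times
\[
\min(2^{-n/2},2^{n/2}t)\le2^{-|n|/20}(t^{0.45}+t^{0.55}).
\]
For the estimator, draw $n$ with probability proportional to $2^{-|n|/25}$. For approximations, truncate the series. At an integer the series is finite.
\end{proof}

\subsection{The solution near infinity}

Put $\kappa(x)=\sqrt{x-z}$ and $\mathcal E(x,y)=\exp(-2\int_x^y\kappa)$. The substitution $-\psi'/\psi=\kappa+w$ in \eqref{eq:sae} leads to
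\begin{equation}\label{eq:w}
w(x,z)=\int_x^\infty\mathcal E(x,y)\Big[2\sigma\kappa(y)(B(y)-B(x))+\frac1{2\kappa(y)}-w(y,z)^2\Big]dy .
\end{equation}
We estimate its solution with a branching process, in the manner of McKean \cite{McK}.

\begin{lemma}\label{lm:tail}
Let $T_0=CK$ with $C$ large. For $x\ge T_0$ and $|z|\le x/2$, equation \eqref{eq:w} has a unique solution with $|w(x,z)|\le x^{-1/5}$. It is holomorphic in $|z|<x/2$ and can be computed within $\eps$ in time $(x/\eps)^C$. It has an unbiased estimator bounded by $x^{-1/5}$, of expected cost $C\log^Cx$.
\end{lemma}

\begin{proof}
For $y\ge x$ we have $2\operatorname{Re}\kappa(y)\ge\sqrt{2x}$. Let $E$ be a standard exponential variable, and put
\[
Y=x+E/\sqrt x,\qquad W=\mathcal E(x,Y)e^E/\sqrt x .
\]
Then $|W|\le x^{-1/2}e^{-0.4E}$. Let $\hat\Delta$ be the estimator of $B(Y)-B(x)$ from Lemma \ref{lm:bm}, and let $I$ be Bernoulli$(1/4)$. Define
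\[
\hat w(x)=W\Big[2\sigma\kappa(Y)\hat\Delta+\frac1{2\kappa(Y)}-4I\,\hat w_1(Y)\hat w_2(Y)\Big].
\]
The two independent recursive calls are made only if $I=1$.

The recursion tree has mean offspring $1/2$. A call at depth $n$ is located at most $E_1+\dots+E_n$ beyond $x$, with independent exponentials $E_i$. This gives the cost bound. By \eqref{eq:mod} and induction on the finite tree,
\[
|\hat w(x)|\le C\log(K+x)\,x^{-0.225}+x^{-1}+4x^{-0.9}\le x^{-1/5}.
\]
The same estimate shows that the right side of \eqref{eq:w} preserves the class $|w|\le x^{-1/5}$. On this class it is a contraction in the supremum norm, with constant at most $2T_0^{-0.7}\le1/2$. This proves existence, uniqueness and holomorphy. The mean of $\hat w$ belongs to the class and solves \eqref{eq:w}, so it equals $w$.

For approximations, set $w=0$ beyond $x+(C/\eps)^5$. Then perform $O(\log(2/\eps))$ Picard iterations with Riemann sums on a grid of mesh $(\eps/x)^C$. The integrands are H\"older continuous with polynomially bounded constants, by \eqref{eq:mod}.
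\end{proof}

For $x\ge\max(T_0,4|z|)$, Cauchy's formula on a circle of radius $x/5$ gives an unbiased estimator of $\partial_zw(x,z)$ bounded by $5x^{-6/5}$. We may therefore define
\[
\psi(x,z)=\exp\Big(-\tfrac23(x-z)^{3/2}-\int_{T_0}^xw(y,0)\,dy+\int_x^\infty(w(y,z)-w(y,0))\,dy\Big).
\]
The pathwise meaning of \eqref{eq:sae} is that $v=(\psi,\psi'-\sigma B\psi)$ solves
\begin{equation}\label{eq:sys}
v'=\begin{pmatrix}\sigma B&1\\x-z-\sigma^2B^2&-\sigma B\end{pmatrix}v .
\end{equation}
Differentiating \eqref{eq:w} gives $(w+\sigma B)'=2\kappa w+w^2-1/(2\kappa)$, from which \eqref{eq:sys} follows. We extend $\psi$ to $[0,\infty)$ by \eqref{eq:sys}.

This solution is square integrable, so $\psi(x,z)=c(z)\SAi_{-z}(x)$. Comparing $\psi(x,z)/\psi(x,0)$ with (L2) shows that $c(z)$ is constant. We may thus take $\zeta(z)=\psi(0,z)$. Its zeros are simple, because the Wronskian identity gives $|\psi'(0,z)\,\partial_z\psi(0,z)|=\int_0^\infty\psi^2>0$ at a zero.

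For real $z\le-T_0$, the estimates of Lemma \ref{lm:tail} hold on all of $x\ge0$, with $x+|z|$ in place of $x$. They produce a positive square integrable solution on $[0,\infty)$. Hence
\begin{equation}\label{eq:low}
\Lambda_1>-T_0 .
\end{equation}

\subsection{Verification of Assumption \ref{A1}}

A product of transfer matrices can be exponentially large. We handle it through its logarithm, using a positivity property that survives complex perturbations. For $v\in\mathbb C^2$ put $Q(v)=\im(\bar v_1v_2)$. For a real matrix $G$ and a real unit vector $\ell$,
\begin{equation}\label{eq:Q}
Q(Gv)=\det G\cdot Q(v),\qquad |Q(v)|\le|\ell\cdot v|\,|v| .
\end{equation}

\begin{lemma}\label{lm:cone}
Let $0<\mu\le1$. Suppose $\|P-I\|\le1/4$ and $Q(Pv)\ge Q(v)+\mu|v|^2$ for all $v$. If the entries of $\tilde P$ are within $\mu/8$ of those of $P$, then $\|\tilde P-I\|\le1/2$ and $Q(\tilde Pv)\ge Q(v)+\mu|v|^2/2$. The same holds with $-Q$ in place of $Q$.
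\end{lemma}

\begin{proof}
Use $\|\tilde P-P\|\le\mu/4$, $|Pv|\le\frac54|v|$ and $|Q(u+e)-Q(u)|\le|u||e|+|e|^2/2$.
\end{proof}

\begin{proposition}
The function $\zeta(z)=\SAi_{-z}(0)$ satisfies Assumption \ref{A1}.
\end{proposition}

\begin{proof}
\emph{Property (G).} By \eqref{eq:gbe}, it holds for the functions in (L3). For all but countably many $R$, almost surely $\pm R\notin Z$. Fix such an $R$, and normalize by $\zeta_D(R)=1$.

In the topology of (L3), the map $\zeta\mapsto(\zeta_D,m,Z\cap D)$ is continuous at every function with simple zeros and no zero at $\pm R$. The law \eqref{eq:gibbs} depends continuously on $(\zeta_D,m)$. So the identity expressing this conditional law, tested against bounded continuous functions, passes to the limit. Concavity passes to the limit as well.

\emph{Property (A).} Let $N=K+|z|+1/\im z$, $\eta=\min(\im z,1)$ and $T=T_0+4|z|+4$. We first show that
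\[
u(z)=\log|\psi(0,z)/\psi(T,z)|
\]
is $N$-accessible. The matrix in \eqref{eq:sys} is regular and accessible on $[0,T]$. Let $\Lambda=N^C$ bound its norm. Cut $[0,T]$ into $M=N^C$ intervals of length $\delta$, with backward transfer matrices $P_1,\dots,P_M$. By Lemma \ref{lm:rules}(e), they are accessible and $\|P_i-I\|\le1/4$. The ratio $\psi(0,z)/\psi(T,z)$ is the first coordinate of $P_1\cdots P_Mv_T$, where
\[
v_T=(1,\,-\kappa(T)-w(T,z)-\sigma B(T)).
\]
This vector is accessible too.

Along any solution of \eqref{eq:sys} we have $Q(v)'=-\im z\,|v_1|^2$. Since $\psi$ decays, $Q(v_T)\ge0$. Now take a solution with value $v$ at the right end of one of the intervals. At distance $t$ from that end, its first coordinate is
\[
(1+O(\Lambda\delta))v_1-(t+O(\Lambda^2\delta^2))v_2 .
\]
For $\delta\le c\Lambda^{-2}$, the integral of its squared modulus is at least $c\delta^3|v|^2$. Thus Lemma \ref{lm:cone} applies to each $P_i$, with $\mu=c\eta\delta^3$.

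Perturb all entries of the $P_i$, and the second coordinate of $v_T$, by complex numbers of modulus at most $\mu/8$. The starting vector has $Q\ge-\mu/8$ and norm at least $1$. The final vector therefore has $Q\ge3\mu/8$ and norm at most $2^MN^C$. By \eqref{eq:Q}, the modulus of its first coordinate lies between $e^{-N^C}$ and $e^{N^C}$. This coordinate thus has a holomorphic logarithm on the polydisc, with real part bounded by $N^C$. Lemma \ref{lm:rules}(d) shows that $u(z)$ is accessible.

With $T$ held fixed, the argument is uniform on the disc of radius $\eta/2$ about $z$, where $u$ is harmonic. Taking $\rho=\eta/4$, we obtain
\[
s(z)=\frac1{\pi\rho}\int_0^{2\pi}u(z+\rho e^{it})e^{-it}\,dt+\kappa(T)+\int_T^\infty\partial_zw(x,z)\,dx .
\]
The first term is accessible by Lemma \ref{lm:rules}(a). For the last, draw $x\ge T$ with density proportional to $x^{-6/5}$ and use the estimator of $\partial_zw$. The result is bounded. Its expected cost is at most $N^C$, because the cost at $x$ is polylogarithmic in $x$. For approximations, truncate the integral at $T+(C/\eps)^5$.
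\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Run Algorithm 1 up to the first stage $l^*$ after which three conditions hold: $2l^*\ge T_0$, no listed point is below $-2l^*$, and at least $k$ points are frozen. By \eqref{eq:low}, later stages would have no point to place on the left. So the $k$ smallest frozen points are the $k$ smallest points of $Z^*$. They have the required law by Theorem \ref{th:correct}.

The same theorem and \eqref{eq:low} give
\[
P(l^*>l)\le2P(T_0>2l)+P(\Lambda_k>2l).
\]
The quadratic form of \eqref{eq:sao} is $\int g'^2+\int xg^2-\sigma\int B\,(g^2)'$. The min--max principle, with $k$ disjoint tent functions in $[0,1]$, yields $\Lambda_k\le Ck^2(1+\sup_{[0,1]}|B|)$. Hence $P(l^*>l)\le C_p(k^2/l)^p$ for every $p$. By Theorem \ref{th:time} and the Cauchy--Schwarz inequality, the expected time is at most
\[
C+\sum_{l\ge1}E\big[(K+l)^C;\,l^*\ge l\big]\le C+C\sum_{l\ge1}l^CP(l^*\ge l)^{1/2}\le Ck^C.\qedhere
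\]
\end{proof}

\section{The Sine$_\beta$ process}\label{sec:sine}

We use two results. The first is due to Valk\'o and Vir\'ag \cite[Theorem 1]{VV}. Let $B_1,B_2$ be two-sided Brownian motions and $q$ a standard Cauchy variable, all independent. Let $H_u(z)$ be the solution, analytic in $z$, of
\begin{equation}\label{eq:H}
dH=\begin{pmatrix}0&-dB_1\\0&dB_2\end{pmatrix}H-z\frac\beta8e^{\beta u/4}JH\,du,
\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
with $H_u\to e_1=(1,0)$ as $u\to-\infty$, uniformly on $|z|<1$. Then the zeros of $\zeta(z)=(1,-q)\cdot H_0(z)$ form the Sine$_\beta$ process, and
\[
\zeta(z)=\lim_{R\to\infty}\prod_{\lambda\in Z,\,|\lambda|<R}(1-z/\lambda).
\]

The second is the DLR theorem of Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM}. Given the points outside a bounded interval $D$ and the number inside, the points inside have density proportional to
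\[
\prod_{i<j}|x_i-x_j|^\beta\prod_i\lim_{R\to\infty}\prod_{\lambda\in Z\setminus D,\,|\lambda|\le R}|1-x_i/\lambda|^\beta .
\]
Together these results give (G). The concavity follows from the product formula. It remains to construct the environment and to prove (A).

\subsection{Sampling of the noise}

Draw $q$, and put $B_2(u)=B(-u)$ for $u\le0$, with $B$ as in Lemma \ref{lm:bm}. For integers $j\ge0$ and $t\in[0,1]$, define
\[
y_j(t)=e^{B(j+1-t)-B(j+1)-t/2},\qquad x_j(t)=\int_0^ty_j(t')\,dB_1(t'-j-1),
\]
\[
G_j(t)=\begin{pmatrix}1&-x_j(t)\\0&y_j(t)\end{pmatrix},\qquad G_j=G_j(1).
\]
For $u=t-j-1$, equation \eqref{eq:H} is equivalent to $H_u=G_j(t)v(t)$, where
\begin{equation}\label{eq:v}
v'=-z\frac\beta8e^{\beta u/4}G_j(t)^{-1}JG_j(t)\,v .
\end{equation}
So $H_{-j}=G_jT_jH_{-j-1}$, where $T_j$ is the transfer matrix of \eqref{eq:v} over $[0,1]$. Only the processes $(x_j,y_j)$ need to be constructed.

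\begin{lemma}\label{lm:xy}
These processes can be constructed so that $G_j$ is generated exactly, in conditional expected time $(K+j)^C$. Moreover, $G_j(t)$ and $G_j(t)^{-1}$ are accessible and regular with parameter $K+j$.
\end{lemma}

\begin{proof}
Here let $N=K+j$. By Lemmas \ref{lm:bm} and \ref{lm:rules}(d), the functions $y_j^{\pm1}$ are accessible, regular and at most $N^C$. Write $A(S)=\int_Sy_j^2$ and $A=A([0,1])$. For every subinterval $S$, the average $A(S)/|S|$ is accessible and lies in $[N^{-C},N^C]$. Given $B$, the $x_j$ must be independent centred Gaussian processes with independent increments of variance $A(S)$.

\emph{The endpoint.} Let $p$ be a large integer, and let $R_j$ be the Euclidean norm of $2p+3$ unused Gaussians $\xi_i$. Draw $\Theta_j$ with density proportional to $(A-\theta^2)_+^p$. Then $\Theta_j/\sqrt A$ is distributed as a coordinate of a uniform unit vector in $\mathbb R^{2p+3}$. So $x_j(1)=R_j\Theta_j$ is centred Gaussian with variance $A$ given $B$, and $|x_j(1)|\le N^C$.

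To draw $\Theta_j$, compute $\bar A\in[2A,3A]$ and propose $\theta$ uniformly on $[-\sqrt{\bar A},\sqrt{\bar A}]$. Accept with probability $X_+^p$, where $X=(A-\theta^2)/\bar A\le1/2$. The acceptance rate is at least $12^{-p}/2$.

To toss this coin, compute $X$ within $1/16$. If the result is at least $3/16$, then $X\in[1/8,1/2]$, and we require $p$ successes of the $X$-coin of Lemma \ref{lm:rules}(c). Otherwise $X\le1/4$. In that case, fail with probability $1-2^{-p}$, and with the remaining probability restart with $2X$ in place of $X$. The $n$th restart occurs with probability at most $2^{-pn}$. It costs at most $p(2^nN)^{C_1}$, where $C_1$ does not depend on $p$. Any $p>C_1$ gives the stated time.

\emph{The bridge.} Expand the noise in the Haar basis of $L^2(y_j^2\,dt)$. This gives
\[
x_j(t)=x_j(1)\frac{A([0,t])}{A}+\sum_I\xi_{j,I}\sqrt{\frac{A(I_0)A(I_1)}{A(I)}}
\Big(\frac{A(I_0\cap[0,t])}{A(I_0)}-\frac{A(I_1\cap[0,t])}{A(I_1)}\Big).
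\]
The sum runs over dyadic intervals $I$ with halves $I_0,I_1$. The $\xi_{j,I}$ are further unused Gaussians. All Gaussians used here are given indices polynomial in $j+1/|I|$.

At level $|I|=2^{-n}$ at most one term is nonzero. By Lemma \ref{lm:rules}(d), applied to the averages of $y_j^2$, it equals $2^{-n/2}$ times an $(N+n)$-accessible number. Its Lipschitz constant in $t$ is at most $2^{n/2}(N+n)^C$. Hence $x_j$ is accessible and regular.
\end{proof}

The environment consists of $q$, the $\xi_i$ and the $\Theta_j$. The bounds on $G_j(t)$ hold for every possible value of $\Theta_j$. We charge each request for $\Theta_j$ a fixed fee $(K+j)^C$. This covers the conditional expected cost of generating it when it is first requested. The time bounds below include these fees.

\subsection{Verification of Assumption \ref{A1}}

\begin{proposition}
The function $\zeta=(1,-q)\cdot H_0$ satisfies (A).
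\end{proposition}

\begin{proof}
Let $N=K+|z|+1/\im z$, $N_j=N+j$ and $\eps_j=e^{-\beta j/4}$. By Lemmas \ref{lm:xy} and \ref{lm:rules}(e), the matrix $T_j$ is a product of $N_j^C$ factors $I+\eps_jS_{j,i}$. Each $S_{j,i}$ is $N_j$-accessible and has norm at most $1/4$. Along \eqref{eq:v},
\[
-Q(v)'=\im z\,\frac\beta8e^{\beta u/4}\,\frac{|G_j(t)v|^2}{y_j(t)} .
\]
So each factor satisfies the hypothesis of Lemma \ref{lm:cone} for $-Q$, with $\mu=\eps_j\rho_j$ and $\rho_j=N_j^{-C}$.

Perturb the entries of every $S_{j,i}$ by complex numbers of modulus at most $\rho_j/8$, and call the resulting matrices $\tilde T_j$. Put
\[
P_j=G_j\tilde T_j,\qquad v_n=P_0\cdots P_{n-1}e_1,\qquad u_n=\log|\ell\cdot v_n|,\qquad \ell=\frac{(1,-q)}{\sqrt{1+q^2}} .
\]
All the bounds that follow are uniform over these perturbations.

By \eqref{eq:mod}, for $i\le j$,
\[
y_i(1)\cdots y_j(1)\le\exp\big(C(j+1)^{0.55}\log(K+j)\big).
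\]
The off-diagonal entry of $G_i\cdots G_j$ is a sum of at most $j+1$ such products, with coefficients at most $N_j^C$. Hence there is $j_0=N^C$ such that, for $j\ge j_0$ and $i\le j$,
\[
\|G_i\cdots G_j\|\le e^{\beta j/16},\qquad\|\tilde T_j-I\|\le e^{-3\beta j/16},\qquad\sum_{j\ge j_0}e^{-\beta j/8}\le\tfrac14 .
\]
Expand the product in the differences $\tilde T_j-I$, and attach to each difference the block of $G$'s on its left. Since $G_je_1=e_1$, we get, for $n\ge j_0$,
\begin{equation}\label{eq:tailprod}
|P_{j_0}\cdots P_{n-1}e_1-e_1|\le\prod_{j\ge j_0}(1+e^{-\beta j/8})-1\le\tfrac12,
\qquad\|P_{j_0}\cdots P_{n-1}G_n\|\le2e^{\beta n/16}.
\end{equation}
The matrix $P_0\cdots P_{j_0-1}$ and its inverse have norm at most $e^{N^C}$. Therefore
\[
e^{-N^C}\le|v_n|\le e^{N^C},\qquad|v_{n+1}-v_n|\le e^{N^C-\beta n/8}.
\]

We have $Q(e_1)=0$, and every factor preserves the condition $-Q\ge0$. The last factor of $\tilde T_0$ and the matrix $G_0$ then give $-Q(v_n)\ge N^{-C}|v_n|^2$. By \eqref{eq:Q}, $|\ell\cdot v_n|\ge N^{-C}|v_n|$. It follows that for some $n_0=N^C$ and all $n\ge n_0$,
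\[
|u_n|\le N^C,\qquad|u_{n+1}-u_n|\le e^{-\beta n/16}.
\]

The $G_j$ are known exactly. So $u_n$ is an explicit function of $(N+n)^C$ entries, and it is the real part of a holomorphic function on the polydisc. Apply Lemma \ref{lm:rules}(d) at the unperturbed entries. It shows that $u_{n_0}$ is $N$-accessible and that $e^{\beta n/16}(u_{n+1}-u_n)$ is $(N+n)$-accessible. By Lemma \ref{lm:rules}(a), $u=\lim u_n$ is $N$-accessible.

We now identify this limit. Without perturbation, let $v^{(j)}=\lim_nP_j\cdots P_ne_1$. The bound \eqref{eq:tailprod}, started at $j$, shows that $v^{(j)}\to e_1$. For $|z|<1$, the vectors $H_{-j}$ obey the same recursion and have the same limit. Since $\det T_i=1$,
\[
\det(v^{(0)},H_0)=e^{-B(j)-j/2}\det(v^{(j)},H_{-j})\longrightarrow0 .
\]
The two sequences are thus proportional, and their common limit makes them equal. The convergence of $v_n$ is locally uniform in the upper half-plane, so $v^{(0)}=H_0$ throughout it. Hence
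\[
u(z)=\log|\zeta(z)|-\tfrac12\log(1+q^2).
\]
Finally, with $\rho=\min(\im z,1)/4$,
\[
s(z)=\frac1{\pi\rho}\int_0^{2\pi}u(z+\rho e^{it})e^{-it}\,dt,
\]
which is accessible by Lemma \ref{lm:rules}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Run $\lceil L/2\rceil$ stages of Algorithm 1 and return the frozen points in $[-L,L]$. Their law is correct by Theorem \ref{th:correct}. By Theorem \ref{th:time} and Lemma \ref{lm:gauss}, the expected time is at most $C+\sum_{l\le\lceil L/2\rceil}E[(K+l)^C]\le CL^C$.
\end{proof}

\end{document}
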